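\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the Nash problem for factorial terminal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the Nash problem for factorial terminal threefold singularities of types $cD$ and $cE$. The Nash map is bijective exactly when there is a resolution all of whose discrepancies are one, and we give the equations for which this happens. In the analytically factorial case they form one family for each Dynkin diagram, determined by the Coxeter number. Together with the known case $cA$, this settles the problem for all $\Q$-factorial Gorenstein terminal threefolds.
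\end{abstract}
\maketitle

\section{Introduction}
An arc on a variety is a formal parametrized curve. Nash \cite{Na} showed that the arcs centered in the singular locus fall into finitely many irreducible families. Each family defines a divisorial valuation, now called a Nash valuation. Its divisor is essential, meaning that no resolution can avoid it. The resulting injection from families to essential divisors is the Nash map, and the Nash problem is to decide when it is bijective. It is bijective for surfaces \cite{FP} and toric varieties \cite{IK}, but not always in dimension three or more \cite{IK,dF}.

By de Fernex and Docampo \cite{dFD}, the exceptional divisors on a relative minimal model are Nash valuations. This says nothing about terminal singularities, which are therefore the basic remaining case. In dimension three the Gorenstein ones are the isolated compound Du Val points, of types $cA$, $cD$ and $cE$. Johnson and Koll\'ar \cite{JK} found the Nash valuations in type $cA$ and the essential divisors in type $cA_1$. H.-K. Chen \cite{Ch} solved the Nash problem in type $cA$ and for $\Q$-factorial points of type $cA/r$. Lin \cite{Lin} studied type $cAx/2$. In this paper we treat types $cD$ and $cE$.

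Let $o\in X$ be an isolated threefold singularity of type $c\Phi$, that is, one whose general hyperplane section is Du Val of type $\Phi$. We write $\ell$ for the rank of $\Phi$ and use the following data. The polynomial $f_\Phi$ is homogeneous for the weights $w=(w_1,w_2,w_3)$, and its degree $h$ is the Coxeter number.
\[
\begin{array}{c|c|c|c}
\Phi&f_\Phi&w&h\\ \hline
D_\ell&x^2+y^2z+z^{\ell-1}&(\ell-1,\ell-2,2)&2\ell-2\\
E_6&x^2+y^3+z^4&(6,4,3)&12\\
E_7&x^2+y^3+yz^3&(9,6,4)&18\\
E_8&x^2+y^3+z^5&(15,10,6)&30
\end{array}
\]
We call $X$ \emph{deep} if, in suitable analytic coordinates $(x,y,z,u)$, it has an equation
\begin{equation}\label{deep}
f=f_h+f_{h+1}+\cdots,\qquad f_h(x,y,z,0)=f_\Phi,
\end{equation}
where $f_n$ is homogeneous of degree $n$ for the weights $(w_1,w_2,w_3,1)$. We call $X$ \emph{factorial} if the algebraic local ring $\Oo_{X,o}$ is a unique factorization domain. For Gorenstein terminal threefolds this is the same as $\Q$-factorial \cite[Lemma 5.1]{Ka}.

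\begin{thm}\label{main}
Let $o\in X$ be a factorial isolated singularity of type $cD$ or $cE$. The following are equivalent.
\begin{enumerate}
\item The Nash map of $X$ is bijective.
\item No essential divisor has discrepancy two.
\item There is a resolution, isomorphic over $X\setminus\{o\}$, all of whose exceptional divisors have discrepancy one.
\item $X$ has an equation \eqref{deep} such that $f_{h+1}(x,y,z,1)$ is nonzero at every singular point of the surface $(f_h(x,y,z,1)=0)\subset\C^3$.
\end{enumerate}
In this case $X$ has exactly $\ell$ Nash valuations.
\end{thm}

By \cite[Theorem 1.3]{Ch}, a factorial point $(xy+g(z,u)=0)$ has a non-bijective Nash map exactly when $g$ has weight $2\mult g$ for the weights $(2,1)$ in suitable coordinates. So Theorem \ref{main} completes the solution for $\Q$-factorial Gorenstein terminal threefolds. If the analytic local ring is factorial, the answer is shorter.

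\begin{thm}\label{an}
Let $o\in X$ be an analytically factorial isolated singularity of type $c\Phi$, with $\Phi$ of type $D$ or $E$. The Nash map is bijective if and only if $X$ is semi-quasi-homogeneous with principal part
\[f_\Phi(x,y,z)+u^{h+1}.\]
In particular it is not bijective unless the Milnor number of $X$ is $\ell h$, the number of roots of $\Phi$.
\end{thm}

Thus failure is the rule in these types. The proof uses the following descriptions of the two sides of the Nash map. The ``if'' part of the first one is a case of a conjecture in \cite{Lin}.

\begin{pro}\label{nash}
A divisor over an isolated $cD$ or $cE$ point is a Nash valuation if and only if its discrepancy is one.
\end{pro}

If $X$ is factorial, every divisor $F$ over $o$ of discrepancy one is the only exceptional divisor of a model $Y_F\to X$ on which $-F$ is ample (Lemma \ref{res}).

\begin{pro}\label{crit}
Let $o\in X$ be a factorial isolated compound Du Val point. A divisor $G$ over $o$ of discrepancy two is inessential if and only if, for some $F$ over $o$ of discrepancy one, the center of $G$ on $Y_F$ is a curve and $v_G(F)=1$.
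\end{pro}

We do not list the essential divisors of higher discrepancy. We also do not settle the non-factorial $cD$ and $cE$ points, or any non-Gorenstein case.

Unlike \cite{JK,Ch}, we do not construct a resolution of an arbitrary $X$. Instead we restrict $F$ to a Du Val section. This gives a cycle on the Dynkin diagram whose positivity and integrality leave very few possibilities. Studying extractions through such a section goes back to Reid and was developed by Kawakita \cite{Kk}. Proposition \ref{crit} is a form of de Fernex's factoriality argument \cite{dF}, also used in \cite{JK,Ch}. The proof of Proposition \ref{nash} combines a count of jets in the manner of \cite{EMY} with a wedge argument modeled on \cite{dFD}.

Section \ref{sOne} studies divisors of discrepancy one. Nash valuations are determined in Section \ref{sNash}, and essential divisors of discrepancy two are found in Section \ref{sEss}. Section \ref{sThm} contains the proofs of the theorems and two examples.

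\section{Preliminary}
Throughout, $X$ is an affine complex threefold whose only singular point $o$ is compound Du Val, and $\m$ is the maximal ideal at $o$. A resolution is a proper birational morphism from a smooth algebraic variety. For a divisor $E$ over $o$ we write $v_E$ for its valuation and $a(E)$ for its discrepancy. Its discrepancy over another model $Y$ is $a_Y(E)$.

Divisors over $o$ and their discrepancies depend only on the analytic germ, so we use analytic coordinates freely. By finite determinacy we may take the equations below to be polynomials.

\subsection{Arc spaces}
Let $E$ be a divisor over $o$ appearing on a resolution $W$. Let $N_E$ be the closure, in the arc space of $X$, of the images of the arcs on $W$ centered on $E$. The set of arcs through $o$ has finitely many irreducible components, each of the form $N_E$. These $E$ are the \emph{Nash valuations}. A divisor is \emph{essential} if its center on every resolution is an irreducible component of the fiber over $o$. Nash valuations are essential \cite{Na,IK}.

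\begin{lem}[Curve selection \cite{Rg}]\label{csl}
Suppose that $E$ is not a Nash valuation. Then there are a field $K$ and a morphism $\Psi\colon\Spec K[[s,t]]\to X$ with $\Psi^*\m\subset(t)$, whose arc at $s=0$ is the generic point of $N_E$, and whose arc over $K((s))$ is not in $N_E$.
\end{lem}

Let $\pi_n$ denote truncation of arcs modulo $t^{n+1}$.

\begin{lem}[\cite{dFEI,EMY}]\label{codim}
Let $e$ be the order of the Jacobian ideal of $X$ along $E$. Then
\[\dim\overline{\pi_n(N_E)}=3(n+1)-(a(E)+e+1)\qquad\text{for }n\gg0.\]
\end{lem}

\subsection{Weighted blow-ups}\label{swb}
Consider a normal hypersurface germ $(f=0)$ and positive integer weights $b_1,\dots,b_n$ with greatest common divisor one. Suppose that the initial form of $f$ has degree $d$, is reduced, and is not divisible by a coordinate. Each of its irreducible factors gives an exceptional divisor $E$ of the weighted blow-up, with
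\[v_E(x_i)=b_i,\qquad a(E)=\textstyle\sum b_i-d-1.\]
For a function $g$ on the hypersurface, let $\wt(g)$ be the largest weight of a representative. Then $v_E(g)\ge\wt(g)$, with equality exactly when the initial form of $g$ does not vanish on $E$.

\subsection{Du Val sections}\label{sdv}
Let $S$ be a Du Val point of type $\Phi$. For a node $i$ of the Dynkin diagram let $C_i$ be the curve on the minimal resolution, $\nu_i$ its valuation, and $\delta_i=\nu_i(\m_S)$. Let $(c_{ij})$ be the inverse of the Cartan matrix.

Let $\star$ be the branch node. In coordinates in which $S$ is semi-quasi-homogeneous with weights $w$, the valuation $\nu_\star$ is the weight. One has
\begin{equation}\label{star}
c_{lj}\le c_{l\star}\ \text{ for all }l,j,\qquad c_{\star j}<c_{\star\star}\ \text{ for }j\ne\star .
\end{equation}
A multiple of each column of $(c_{ij})$ is the exceptional part of the divisor of a function. Hence $\nu_j\ge\nu_\star$ on $\Oo_S$ only for $j=\star$.

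\begin{lem}\label{nfD}
If $X$ has type $cD_\ell$, it has an equation of weight $h$ for the weights $(w,2)$ whose initial form has an isolated singularity on the hyperplane $u=\lambda z$, for general $\lambda$.
\end{lem}
\begin{proof}
For $\ell=4$, write $f=x^2+g(y,z,u)$ with $y,z,u$ general. For $\ell\ge5$, use the normal form $x^2+y^2z+yA(u)+B(z,u)$ of \cite{Ma}. Put $n=\min(2\mult A,\ \mult B+1)\ge5$. For the weights $(n-1,n-2,2,2)$, the initial form on $u=\lambda z$ is
\[x^2+y^2z+c\lambda^{n/2}yz^{n/2}+P(\lambda)z^{n-1},\]
where $\deg P\le n-1$, $c=0$ for odd $n$, and $(c,P)\neq(0,0)$. For general $\lambda$ we have $c^2\lambda^n\ne4P(\lambda)$, so the singularity is isolated. A general hyperplane section has such an initial form, so $n=\ell$.
\end{proof}

In type $cE$ we use a Weierstrass equation
\begin{equation}\label{wei}
f=x^2+y^3+A(z,u)y+B(z,u),\qquad \mult A\ge3,\quad\mult B\ge4 .
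\end{equation}
Here $\mult B\ge5$ for $E_7$ and $E_8$, and $\mult A\ge4$ for $E_8$. Let $Q$ be the quartic part of $B$, the cubic part of $A$, or the quintic part of $B$, for $E_6$, $E_7$, $E_8$ respectively. Then $Q\ne0$, and we choose $u$ so that $Q(z,0)\neq0$. The section $S=(u=0)$ has type $\Phi$, and $\nu_i(z)=\delta_i$ for all $i$.

Let $\theta$ be the node adjacent to the affine node. It is given by the weights $(3,2,2)$. Root the diagram at $\theta$, and let $i\wedge j$ be the last common ancestor of $i$ and $j$. Each node counts as its own ancestor and descendant. Put $\alpha(\theta)=1/2$, and let $\alpha$ increase by $1/(\delta_i\delta_j)$ along each edge $ij$ leading away from $\theta$. Multiplying by the Cartan matrix shows that
\[c_{ij}=\delta_i\delta_j\,\alpha(i\wedge j).\]
Along the path from $\theta$ to $\star$ the values of $\delta$ are $2,3,\dots,w_3$, and $\alpha=1-1/\delta$. The pairs $(\delta,\alpha)$ on the other two arms, starting from $\star$, are as follows.
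\[
\begin{array}{c|l|l}
E_6&(2,5/6),\ (1,4/3)&(2,5/6),\ (1,4/3)\\
E_7&(2,7/8)&(3,5/6),\ (2,1),\ (1,3/2)\\
E_8&(3,8/9)&(4,7/8),\ (2,1)
\end{array}
\]
In particular $\alpha(i)\le1$ if $\delta_i\ge2$, and $\alpha(i)=2\alpha(\star)$ if $\delta_i=1$.

\begin{lem}\label{tree}
Let $\Phi$ be of type $E$. Let $Z=\sum Z_iC_i\ne0$ be a $\Q$-cycle with $Z\cdot C_i\le0$ for all $i$. Put $J=\{i\mid Z\cdot C_i<0\}$ and $\rho_i=Z_i/\delta_i$.
\begin{enumerate}
\item If $i$ is not an ancestor of $j$, then $\rho_i/\rho_j\le\alpha(i)/\alpha(i\wedge j)$. Equality holds only if every node of $J$ is a descendant of $i$.
\item If $Z_i$ is an integer and $\rho_i\le1/2$ for all $i\in J$, then $\rho$ is constant on $J$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\rho_j=\sum_{l\in J}\beta_l\,\alpha(l\wedge j)$ with $\beta_l>0$. So $\rho$ is nondecreasing away from $\theta$.

(1) If $l\wedge i$ is an ancestor of $j$, then $\alpha(l\wedge i)\le\alpha(l\wedge j)$. Otherwise $l\wedge j=i\wedge j$. In both cases $\alpha(l\wedge i)/\alpha(l\wedge j)\le\alpha(i)/\alpha(i\wedge j)$, with equality only when $l\wedge i=i$.

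(2) The values of $\rho$ on $J$ have denominator at most $w_3$ and lie in $\{\frac16,\frac15,\frac14,\frac13,\frac25,\frac12\}$. Suppose $i,j\in J$ and $\rho_i>\rho_j$. Then $i$ is not an ancestor of $j$, and the inequality in (1) is strict.

If $j$ is a descendant of $\star$, so is $i\wedge j$, and $\rho_i/\rho_j<w_3/(w_3-1)$. No two of the possible values are this close.

Otherwise $j$ lies on the path from $\theta$ to $\star$ and $i\wedge j=j$. So
\[\frac{Z_j}{\delta_j}<\rho_i<\alpha(i)\frac{Z_j}{\delta_j-1}\le\frac{Z_j}{\delta_j-1}.\]
The outer inequalities leave only $\rho_j=1/3$ with $\delta_j=3$, and $\rho_i=2/5$. But then $\alpha(i)=4/5$, and the middle inequality fails.
\end{proof}

\section{Exceptional divisors of discrepancy one}\label{sOne}
In this section $X$ is factorial.

\subsection{Restriction to a Du Val section}
Let $F$ be a divisor over $o$ with $a(F)=1$, and let $S=(u=0)$ be any Du Val section through $o$. Put $\fa_m=\{g\mid v_F(g)\ge m\}$ and $\gr_F=\bigoplus\fa_m/\fa_{m+1}$.

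\begin{lem}\label{res}
We have $v_F(u)=1$. There is a projective birational morphism $\pi\colon Y=Y_F\to X$, with $Y$ klt and $\Q$-factorial, whose only exceptional divisor is $F$ and on which $-F$ is ample. Moreover:
\begin{enumerate}
\item The strict transform $S_Y$ is a normal crepant model of $S$, and $Y$ is smooth at the generic point of every curve in $S_Y$.
\item Let $J$ be the set of nodes appearing on $S_Y$, and let $Z=\sum Z_iC_i$ be the pull-back of $F|_{S_Y}$ to the minimal resolution. For $i\in J$, the number $Z_i$ is a positive integer and $Z\cdot C_i<0$. For $i\notin J$, we have $Z\cdot C_i=0$.
\item $\nu_i(g|_S)\ge Z_i\,v_F(g)$ for every function $g$ and every node $i$.
\item The restriction of $\fa_m$ to $S$ is $\fb_m=\{g\mid\nu_i(g)\ge mZ_i\text{ for all }i\in J\}$. Hence
\[\gr_F/(u)=\textstyle\bigoplus\fb_m/\fb_{m+1}.\]
\end{enumerate}
\end{lem}
\begin{proof}
By inversion of adjunction $(X,S)$ is plt \cite[Theorem 5.50]{KM}. So $a(F)-v_F(u)>-1$, and $v_F(u)=1$. For two general hyperplane sections $S_1,S_2$, the pair $(X,\frac12(S_1+S_2))$ is klt and $F$ has discrepancy zero for it. By \cite[Corollary 1.4.3]{BCHM}, a divisor of nonpositive discrepancy over a klt pair can be extracted alone on a $\Q$-factorial model. This gives $Y$. Since $X$ is $\Q$-factorial, $-F$ is ample.

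Now $K_Y\sim F$ and $S_Y\sim-F$, and $(Y,S_Y)$ is plt and crepant over $(X,S)$. Hence $S_Y$ is normal. Its different is effective and exceptional over the canonical surface $S$, so it is zero. This proves (1). Statement (2) follows from (1) and the ampleness of $-F$. Statement (3) holds because $\operatorname{div}(g)-v_F(g)F$ is effective and $\Q$-Cartier.

The sheaves $\Oo_Y(-mF)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Together with (1), this gives an exact sequence
\[0\to\Oo_Y(-(m-1)F)\xrightarrow{\ u\ }\Oo_Y(-mF)\to\Oo_{S_Y}(-mF|_{S_Y})\to0.\]
Since $-(m-1)F\sim K_Y-mF$, Kawamata--Viehweg vanishing kills $R^1\pi_*$ of the first term for $m\ge0$. This proves (4).
\end{proof}

\subsection{Deep singularities}
\begin{lem}\label{deeplem}
Suppose that $X$ has an equation \eqref{deep}. Let $Y\to X$ be the weighted blow-up with weights $(w,1)$ and $F$ its exceptional divisor, so that $a(F)=1$.
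\begin{enumerate}
\item $Y$ has three quotient points $\frac1r(-1,1,1)$. They are resolved by $\ell-1$ divisors in total, each of discrepancy one over $X$.
\item The other singular points of $Y$ are the singular points of $\Sigma=(f_h(x,y,z,1)=0)\subset F$ at which $f_{h+1}(x,y,z,1)=0$. They are isolated compound Du Val points, and near them $F=(u=0)$ is Du Val.
\item The divisors over $o$ of discrepancy one are $F$ and those in \textup{(1)}. Each such $F'$ satisfies $v_{F'}\le v_F$ on $\Oo_{X,o}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $S=(u=0)$ and $C=F\cap S_Y=(f_\Phi=0)\subset\mathbb P(w)$. Since $f_\Phi$ has an isolated singularity, $Y$ is covered along $C$ by charts $\C^3_{s,\xi,t}/\mu_r$ with $F=(s=0)$ and $S_Y=(t=0)$. The weights of $s$ and $t$ are $-1$ and $1$.

The map $S_Y\to S$ extracts the branch node. So $r>1$ at exactly three points, where $S_Y$ has the $A_{r-1}$ singularities given by the three arms. Thus $\xi$ has weight $1$, and $\sum(r-1)=\ell-1$.

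The economic resolution of such a point \cite[(5.7)]{Re} has the monomial divisors
\[v_{F_j}(s,\xi,t)=\tfrac1r(r-j,j,j),\qquad 1\le j\le r-1 .\]
They are all the divisors over this point with $a_Y<1$. We have $a(F_j)=a_Y(F_j)+v_{F_j}(F)=\frac jr+\frac{r-j}r=1$. This proves (1).

The remaining chart of $Y$ has the equation $f_h(x,y,z,1)+uf_{h+1}(x,y,z,1)+\cdots$, and there $F=(u=0)$ is $\Sigma$. By scaling, $\Sigma$ is isomorphic to a small deformation of $(f_\Phi=0)$, so it is Du Val. This proves (2).

If $F'\ne F$ lies over $o$ and $a(F')=1$, then $a_Y(F')<1$. Since $Y$ is Gorenstein terminal away from the three points, $F'$ is some $F_j$.

Let $v_F(g)=m$. Write the initial form of $g$ as $u^eg'$, where $g'$ does not vanish on $C$. We have $\deg\Oo_C(1)=h/(w_1w_2w_3)$. This equals $\frac1{\ell-2},\frac16,\frac1{12},\frac1{30}$ in the four types, so it is at most $1/r$. Hence $g'|_C$ has order $n\le m-e$ in $\xi$. The monomial $s^mt^e\xi^n$ occurs in $g$, and so
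\[v_{F_j}(g)\le\tfrac{r-j}r\,m+\tfrac jr(e+n)\le m.\qedhere\]
\end{proof}

\subsection{Singularities of type $cE$}
Fix an equation \eqref{wei} and $S=(u=0)$. Let $F$ be a divisor over $o$ of discrepancy one, with $J$ and $Z$ as in Lemma \ref{res}. The \emph{level} of $F$ is the positive integer
\[k=\Big\lfloor\min_{i\in J}\delta_i/Z_i\Big\rfloor\le w_3.\]
Then $\fb_k=\m_S$ and $z\notin\fb_{k+1}$. By Lemma \ref{res}(4), the part of $\gr_F$ of degree $m<k$ is spanned by $u^m$. So there is a coordinate
\[z_F=z-\phi(u),\qquad\phi\in u\C[u],\]
with $v_F(z_F)=k$, whose initial form is not divisible by $u$. In particular $z_F/u^k$ is nonconstant on $F$. For $k=1$ we take $z_F=z$.

\begin{lem}\label{lev}
If $k\ge2$, then $\delta_i=kZ_i$ for every $i\in J$.
\end{lem}
\begin{proof}
By Lemma \ref{tree}(2), the ratio $Z_i/\delta_i$ is constant on $J$. It is the reciprocal of an integer unless it is $2/5$. In that case $\Phi=E_8$, $k=2$, $J=\{i\}$, $Z_i=2$ and $\nu_i(x,y,z)=(12,8,5)$. Then $\fb_2/\fb_3$ is spanned by $z$, $\fb_3=\fb_4$, and $z^2\in\fb_5$.

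By Lemma \ref{res}(4), $z_F^2$ is therefore a linear combination of $u^2z_F$ and $u^4$ in $\gr_F$. So $z_F/u^2$ is constant on $F$, a contradiction.
\end{proof}

We call $F$ \emph{large} if $k\ge3$, or if $k=2$ and $F$ is not the divisor given by the weights $(3,2,2,1)$ on $(x,y,z_F,u)$.

\begin{lem}\label{next}
Suppose that $F$ is large, and use the coordinates $(x,y,z_F,u)$.
\begin{enumerate}
\item If $k=w_3$, then $X$ is deep.
\item If $k<w_3$, then $f$ has weight $6k$ for the weights $(3k,2k,k+1,2)$.
\item If $F'$ is also large, then $z_F-z_{F'}\in(u^2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\zeta=z_F/u^k$. On $\C(\zeta,u)$ the valuation $v_F$ is the $u$-adic one. Let $e=\lfloor\min(v_F(A)/4,\,v_F(B)/6)\rfloor$. Substituting $x=u^{3e}x_1$ and $y=u^{2e}y_1$ in \eqref{wei} gives a minimal Weierstrass model $\mathcal W$, projective over $\C[\zeta,u]_{(u)}$. Such a model has only Du Val singularities \cite{Mi}. Since
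\[\frac{dy\wedge dz\wedge du}{x}=u^{k-e}\,\frac{dy_1\wedge d\zeta\wedge du}{x_1},\]
we get $1=a(F)=k-e+a_{\mathcal W}(F)$. Thus $e\ge k-1\ge1$.

The special fiber of $\mathcal W$ is then a divisor over $o$ of discrepancy $k-e$, which must be positive. Hence $e=k-1$ and $a_{\mathcal W}(F)=0$. In particular the monomials $z_F^iu^j$ satisfy
\begin{equation}\label{ineq}
ki+j\ge4k-4\ \text{ in }A,\qquad ki+j\ge6k-6\ \text{ in }B.
\end{equation}
For $k=w_3$ we have $(3k-3,2k-2,k)=w$ and $6k-6=h$, so (1) follows.

Suppose $3\le k<w_3$, so that $\Phi\ne E_6$. Adding $i+j\ge5$ to \eqref{ineq} gives $(k+1)i+2j\ge6k-1$ in $B$. Equality would give $(k-1)i=6k-11$, which is impossible for $k=3,4,5$. In $A$ we get $(k+1)i+2j\ge4k-1$. Equality would need $i+j=3$, hence $\Phi=E_7$, $k=3$ and $2i=5$. This proves (2) for $k\ge3$.

Suppose $k=2$. Since $F$ is large, it is not the special fiber, so $\mathcal W$ is singular. Give $(z_F,u)$ the weights $(2,1)$. The special fiber is singular, so the parts of $A$ and $B$ of weights $4$ and $6$ are $-3\eta^2$ and $2\eta^3$ for a polynomial $\eta$ of weight $2$. As $\mult A\ge3$, we have $\eta\in\C u^2$. With $y'=y-\eta$,
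\[f=x^2+y'^3+3\eta y'^2+A'y'+B',\qquad A'=A+3\eta^2,\quad B'=B+\eta A+\eta^3 .\]
Here $\wt A'\ge5$, and $\wt B'\ge8$ because $\mathcal W$ is singular. Adding $\mult A'\ge3$ and $\mult B'\ge4$ gives $3i+2j\ge8$ in $A'$ and $3i+2j\ge12$ in $B'$. For the weights $(6,4,3,2)$ the polynomial $\eta$ has the same weight as $y$. This proves (2) for $k=2$.

Finally consider the monomials $z_F^iu^j$ of $Q$. If $k\geq3$, use \eqref{ineq}. If $k=2$, use the bounds on $A'$ and $B'$, which have the same form $Q$. In both cases $i\ge4,2,3$ for $E_6,E_7,E_8$ respectively. So the linear part of $z_F$ is a factor of $Q$ of multiplicity greater than $\frac12\deg Q$. There is at most one such factor, which proves (3).
\end{proof}

\section{Nash valuations of terminal singularities of types $cD$ and $cE$}\label{sNash}
Factoriality is not needed in this section.

\begin{lem}\label{n1}
A divisor $E$ over $o$ with $a(E)=1$ is a Nash valuation.
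\end{lem}
\begin{proof}
Suppose not, and take $\Psi$ from Lemma \ref{csl}. Let $W$ be a resolution containing $E$ whose fiber over $o$ is a divisor. A generator $\omega$ of $\omega_X$ is regular on $W$ and vanishes on this fiber. The arc at $s=0$ lifts to an arc transverse to $E$ at its generic point. In particular $\C(E)\subset K$, and $\Psi$ embeds $\C(X)$ in the fraction field of $T=K[[s,t]]$.

Extend a basis of the derivations of $\C(E)$ over $\C$ to derivations $D_1,D_2$ of $K$, and let them act on $T$ coefficientwise. Put $D_3=\partial_t$. Every localization of $T$ at a height one prime lifts to $W$ and is preserved by $D_1,D_2,D_3,\partial_s$. The prime $(t)$ maps to the fiber over $o$. So the value of $\omega$ on any three of these derivations lies in $tT$.

Modulo $s$, the element $\omega(D_1,D_2,D_3)$ has order $a(E)=1$ in $t$. Hence it is $t$ times a unit. By Cramer's rule there are $c_i\in T$ such that $D=\partial_s-\sum c_iD_i$ vanishes on $\C(X)$.

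Since $Ds=1$, Taylor's formula shows that reduction modulo $s$ maps $T_0=\ker D$ isomorphically onto $K[[t]]$. Thus $\Psi$ factors through the discrete valuation ring $T_0$. The map $\Spec T_0\to X$ lifts to $W$ and sends the closed point to $E$. The prime $tT\cap T_0$ contains $\Psi^*\m$, so it is maximal. Therefore the arc of $\Psi$ over $K((s))$ is centered on $E$ and lies in $N_E$. This is a contradiction.
\end{proof}

\begin{lem}\label{n2}
In types $cD$ and $cE$, every Nash valuation $E$ has $a(E)=1$.
\end{lem}
\begin{proof}
Write $f=x^2+g(y,z,u)$ with $\mult g\ge3$. On every arc through $o$, the orders of $(x,y,z,u)$ are at least $(2,1,1,1)$. The $m$-jets of $\C^4$ with this property form an affine space of dimension $4m-1$. On it, the condition $f\equiv0\pmod{t^{m+1}}$ is given by the $m-2$ coefficients of $t^3,\dots,t^m$. So $\pi_m(N_E)$ lies in an irreducible set $V$ of solutions with $\dim V\ge3m+1$.

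Let $e$ be as in Lemma \ref{codim} and $m\gg0$. A general jet in $V$ has Jacobian order at most $e$. By Hensel's lemma, its truncation to level $m-e$ comes from an arc through $o$. Since $E$ is a Nash valuation and $m\gg0$, the set $\overline{\pi_{m-e}(N_E)}$ is a component of the closure of all such truncations. So it is the closure of the image of $V$. The fibers of truncation have dimension at most $4e$. By Lemma \ref{codim},
\[3m+1\le3(m-e+1)-(a(E)+e+1)+4e=3m+2-a(E).\]
Thus $a(E)\le1$, and equality holds because $X$ is Gorenstein terminal.
\end{proof}

\section{Essential valuations of terminal singularities of types $cD$ and $cE$}\label{sEss}
In this section $X$ is factorial.

\subsection{General situation}
\begin{lem}\label{unit}
Let $G$ be an inessential divisor over $o$ with $a(G)=2$. Then there is a divisor $F$ over $o$ with $a(F)=1$ and the following properties.
\begin{enumerate}
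\item There are $g_1,g_2\in\m$ and $m>0$ such that $v_F(g_i)=v_G(g_i)=m$ and $g_1/g_2$ is nonconstant on $G$.
\item The center of $G$ on $Y_F$ is a curve, and $v_G(F)=1$ on $Y_F$.
\item Let $S=(u=0)$ be any Du Val section with $v_G(u)=2$. Then there is a node $\gamma\in J$ such that, for every function $g$,
\begin{enumerate}
\item $\nu_\gamma(g|_S)\ge v_G(g)$;
\item if $\nu_\gamma(g|_S)=Z_\gamma\,v_F(g)$, then $v_G(g)=v_F(g)$.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a resolution on which the center $\Gamma$ of $G$ is not a component of the fiber over $o$. Since $X$ is factorial, the exceptional locus has pure codimension one. It is the support of $K_{W/X}$. So both terms in
\[2=a_W(G)+v_G(K_{W/X})\]
are positive integers. Hence $\Gamma$ is a curve, it lies on exactly one exceptional divisor $F$, and $a(F)=v_G(F)=1$. As $\Gamma$ is not a component of the fiber, $F$ lies over $o$. Clearly $v_G\ge v_F$ on $\Oo_{X,o}$.

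Choose a unit of $\Oo_{W,\Gamma}$ that is nonconstant on $\Gamma$. Write it as $g_1/g_2$ with $g_1,g_2\in\Oo_{X,o}$ coprime. The strict transforms of their divisors are parts of $\operatorname{div}(g_1/g_2)$, so they do not contain $\Gamma$. Thus $v_G(g_i)=v_F(g_i)=m$ for a common $m$. It is positive because the ratio is nonconstant on $\Gamma$. This proves (1).

Now work on $Y=Y_F$. Since $-F$ is ample and $v_G\ge v_F$ on $\Oo_{X,o}$, we have $v_G(F)\ge1$. Write $\operatorname{div}(g_i)=mF+D_i$. By (1), $v_G(F)=1$, and the $\Q$-Cartier divisors $D_i$ do not contain the center of $G$. So $g_1/g_2$ is a unit at this center and is nonconstant on it. As $G\ne F$, the center is a curve. This proves (2).

In (3) we have $v_G(S_Y)=2-1=1$, so the center is a curve $C_\gamma$ with $\gamma\in J$. By Lemma \ref{res}(1), $Y$ is smooth at its generic point. Since $a_Y(G)=1$, the valuation $v_G$ is the multiplicity along $C_\gamma$. This gives (a).

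Let $s$ be a local equation of $F$ at that generic point. The hypothesis of (b) says that $g/s^{v_F(g)}$ is a unit there, and (b) follows.
\end{proof}

\subsection{Deep cases}
\begin{pro}\label{edeep}
If $X$ has an equation \eqref{deep} and $f_{h+1}(x,y,z,1)$ vanishes at a singular point $P$ of $\Sigma$, then $X$ has an essential divisor of discrepancy two.
\end{pro}
\begin{proof}
We use the notation of Lemma \ref{deeplem}. The point $P\in Y$ is a singular isolated compound Du Val point. By \cite{Ma} there is a divisor $G$ with center $P$ and $a_Y(G)=1$. The pair $(Y,F)$ is plt at $P$, so $v_G(F)=1$. Hence $a(G)=2$, and $v_G\ge v_F$ on $\Oo_{X,o}$.

Suppose that $G$ is inessential, and take $F'$, $g_1$, $g_2$ and $m$ from Lemma \ref{unit}. By Lemma \ref{deeplem}(3),
\[m=v_{F'}(g_i)\le v_F(g_i)\le v_G(g_i)=m.\]
So $g_i/u^m$ is a unit at $P$. Then $g_1/g_2$ is constant on $G$, a contradiction.
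\end{proof}

\subsection{Non-deep cases}
\begin{pro}\label{eD}
Suppose that $X$ has type $cD$ and is not deep. Then the divisor $G$ given by the weights $(w,2)$ of Lemma \ref{nfD} is essential, and $a(G)=2$.
\end{pro}
\begin{proof}
The initial form of $f$ is irreducible. So $v_G=\wt$ and $a(G)=2$ by Section \ref{swb}.

Suppose that $G$ is inessential, and take $F$ and $g_1$ from Lemma \ref{unit}. Replace $u$ by $u-\lambda z$ with $\lambda$ general. Then $S=(u=0)$ is semi-quasi-homogeneous, and the initial form of $g_1$ is not divisible by $u$. Thus
\[\nu_\star(g_1|_S)=v_G(g_1)=v_F(g_1),\]
and Lemma \ref{res}(3) gives $Z_\star\le1$.

By Lemma \ref{unit}(3a) we have $\nu_\gamma(x,y,z)\ge w$. So $\nu_\gamma\ge\nu_\star$ and $\gamma=\star$. Hence $\star\in J$ and $Z_\star=1$. By \eqref{star}, $Z_j<1$ for all other $j$. Therefore $J=\{\star\}$.

Choose coordinates on $S$ in which its equation is $f_\Phi$. By Lemma \ref{res}(4) they lift to functions $x,y,z$ with $v_F(x,y,z)=w$. The initial forms of these lifts, together with that of $u$, generate $\gr_F$. So $\fa_m$ is generated by the monomials of $(w,1)$-weight at least $m$. Now $f_\Phi(x,y,z)\in\fa_h\cap(u)=u\,\fa_{h-1}$. This relation is an equation \eqref{deep} for $X$, a contradiction.
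\end{proof}

\begin{pro}\label{eE}
Suppose that $X$ has type $cE$ and is not deep. Then $X$ has an essential divisor of discrepancy two.
\end{pro}
\begin{proof}
Use \eqref{wei}. Put $w'=(4,3,2,2)$ for $E_6$, and $w'=(5,4,2,2)$ for $E_7$ and $E_8$. The initial form $f'$ of $f$ for $w'$ is $x^2+Q$ for $E_6$ and $E_8$. For $E_7$ it is $x^2+Qy$ plus the quintic part of $B$. Define $G$ as follows.
\begin{enumerate}
\item[(i)] If there is no large divisor, let $G$ be a divisor given by the weights $w'$.
\item[(ii)] Otherwise let $F_0$ be a large divisor of maximal level $k_0$. By Lemma \ref{next}(1), $k_0<w_3$. Let $G$ be given by the weights $(3k_0,2k_0,k_0+1,2)$ on $(x,y,z_{F_0},u)$.
\end{enumerate}
By Section \ref{swb} and Lemma \ref{next}(2), in both cases
\[a(G)=2,\qquad v_G(u)=2,\qquad v_G(x,y,z,u)\ge w'.\]
Suppose that $G$ is inessential. Take $F$ and $g_1$ from Lemma \ref{unit}, and let $k$ be the level of $F$.

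\emph{Case 1: $k=1$.} Then $z/u$ is nonconstant on $F$. In this case we take $J$, $Z$ and $\gamma$ with respect to the section $S'=(u=\lambda z)$, with $\lambda$ general. On $Y_F$, its strict transform meets $F$ transversally along a curve at whose generic point $z$ is a local equation of $F$. This curve is a node $i\in J$ with $Z_i=\delta_i=1$. In particular $\Phi\ne E_8$ and $i$ is a leaf.

Let $\wt$ refer to $w'$. Since $\lambda$ is general, the initial form of $g_1$ is nonzero on some component of $(f'=u-\lambda z=0)$. By Section \ref{swb}, this component is a divisor of discrepancy zero over $S'$. So it is a node $j$. It has $\delta_j=2$, and $j\ne\theta$ because $\nu_j(y)\ge3$. We have
\[\nu_j(g_1|_{S'})=\wt(g_1)\le v_G(g_1)=v_F(g_1),\]
so $Z_j\le1$ by Lemma \ref{res}(3).

Both $i$ and $j$ are descendants of $\star$. Lemma \ref{tree}(1) now gives
\[2\le\rho_i/\rho_j\le\alpha(i)/\alpha(i\wedge j)\le\alpha(i)/\alpha(\star)=2 .\]
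Equality forces $J=\{i\}$, so $\gamma=i$. But Lemma \ref{unit}(3a) gives $\delta_\gamma\ge v_G(\m)=2$, a contradiction.

In the remaining cases we use $S=(u=0)$.

\emph{Case 2: $k=2$ and $F$ is not large.} Then $Y_F$ is the weighted blow-up with weights $(3,2,2,1)$, so $J=\{\theta\}$. Lemma \ref{unit}(3a) gives $3=\nu_\theta(x)\ge v_G(x)\ge4$, a contradiction.

\emph{Case 3: $F$ is large.} We are in situation (ii), and $k\le k_0$. By Lemma \ref{lev}, $\delta_\gamma=kZ_\gamma$.

If $k\ge4$, then $Z_\gamma=1$ because $\delta_\gamma\le6$. Lemma \ref{unit}(3a) gives $k=\delta_\gamma\ge v_G(z_{F_0})=k_0+1$, a contradiction.

If $k\le3$, we use Lemma \ref{unit}(3b), which gives $v_G(z_F)=k$. By Lemma \ref{next}(3), $z_F-z_{F_0}\in(u^2)$. So $v_G(z_F)\ge\min(k_0+1,4)>k$, again a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sThm}
\begin{proof}[Proof of Proposition \ref{nash}]
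Combine Lemmas \ref{n1} and \ref{n2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
One direction is Lemma \ref{unit}(2). Conversely, suppose that the center of $G$ on $Y=Y_F$ is a curve and $v_G(F)=1$. Then $a_Y(G)=1$. Take a resolution of $Y$ that is minimal over the generic point of this curve. The divisors it extracts there have $a_Y\le0$, so $G$ is not among them. The center of $G$ is thus a curve in the support of the pull-back of $F$, and $G$ is inessential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{deeplem}, (4) implies (3), and there are then exactly $\ell$ divisors over $o$ of discrepancy one.

Assume (3). The fiber over $o$ of the given resolution is a divisor, so every essential divisor is one of its components and has discrepancy one. This gives (2), and it gives (1) by Proposition \ref{nash}. The same proposition shows that (1) implies (2).

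Finally assume (2). Then $X$ is deep by Propositions \ref{eD} and \ref{eE}, and (4) follows from Proposition \ref{edeep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{an}]
An analytically factorial singularity is factorial, so Theorem \ref{main} applies. The polynomial $f_\Phi+u^{h+1}$ is homogeneous of degree $h$ for the weights $(w,\frac h{h+1})$. The monomials of larger degree are exactly those of $(w,1)$-weight at least $h+1$, other than $u^{h+1}$. So $X$ is semi-quasi-homogeneous with this principal part if and only if it has an equation \eqref{deep} with $f_h=f_\Phi$ and $f_{h+1}(0,0,0,1)\ne0$. Such an equation satisfies Theorem \ref{main}(4).

Conversely, assume Theorem \ref{main}(4), and use the notation of Lemma \ref{deeplem}. Replace $X$ by a small contractible Stein neighborhood of $o$. The singularities are rational, so $\operatorname{Pic}Y=H^2(Y,\mathbb Z)=H^2(F,\mathbb Z)$. Analytic factoriality therefore gives $b_2(F)=1$.

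After a weighted homogeneous change of coordinates, $f_h$ is the pull-back of the miniversal unfolding of $f_\Phi$. Then $\Sigma$ is a fiber of that unfolding. Let $\mu$ be the sum of the Milnor numbers of the singular points of $\Sigma$. We have $\chi(\Sigma)=1+\ell-\mu$ and $F\setminus\Sigma\cong\mathbb P^1$. So
\[1=b_2(F)\ge\chi(F)-2=1+\ell-\mu,\]
and $\mu\ge\ell$. The singularities of a noncentral fiber form a proper subdiagram of $\Phi$ \cite{Sl}. Hence $\Sigma$ is the central fiber and $f_h=f_\Phi$. Condition (4) now says that $f_{h+1}(0,0,0,1)\ne0$.

The Milnor number of $X$ equals that of its principal part, which is $\ell h$.
\end{proof}

In the examples we use the following fact. An isolated compound Du Val point is analytically factorial if $1$ is not an eigenvalue of its Milnor monodromy. Indeed its link is then a simply connected rational homology sphere, and the analytic class group is the second integral cohomology of the link \cite{Fl}.

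\begin{eg}
Let $X=(x^2+g(y,z,u)=0)$, where $g$ defines a smooth plane cubic. The eigenvalues of the monodromy are negatives of cube roots of unity, so $X$ is factorial. The weighted blow-up with weights $(2,1,1,1)$ has a single singular point, of type $\frac12(1,1,1)$. Blowing it up gives a resolution whose second divisor has weights $(3,2,2,2)$ and discrepancy two.

So $X$ has one Nash valuation. Its Milnor number is $8$, while $\ell h=24$. By Theorem \ref{an}, both divisors are essential.
\end{eg}

\begin{eg}
Let $X_N=(x^2+y^3+z^5+u^N=0)$, with $N\ge5$ not divisible by $30$. The eigenvalues of the $E_8$ monodromy are the primitive $30$th roots of unity, so $X_N$ is an analytically factorial $cE_8$ point. Its Milnor number is $8(N-1)$, and $\ell h=240$. By Theorem \ref{an}, the Nash map of $X_N$ is bijective for $N=31$ and for no other such $N$. The point $X_{31}$ has eight Nash valuations, one for each node of $E_8$.
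\end{eg}

\end{document}
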